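\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FJ}{\mathfrak{J}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\vpi}{\varpi}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\bqed}{\quad\hbox{\rule[-0.5pt]{3pt}{8pt}}}
\DeclareMathOperator{\ev}{ev}
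\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{claim}{Claim}[lem]
\newtheorem{irem}[ithm]{Remark}

\title[$K$-theoretic Gromov-Witten invariants in all genera]
{Finiteness and the divisor axiom for $K$-theoretic Gromov-Witten invariants of flag manifolds in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum $K$-theory, higher genus Gromov-Witten invariants, finiteness, divisor axiom, principal bundles, Hodge bundle \newline
Mathematics Subject Classification 2020: Primary 14N35; Secondary 14M15, 14D23, 14H60.}

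\begin{document}

\begin{abstract}
We prove that the (torus-equivariant) $K$-theoretic Gromov-Witten invariants of a flag manifold $G/P$, of any genus $g$ and with any number $n$ of marked points, stabilize in the degree. Once the $i$-th coordinate of the degree reaches an explicit bound, linear in $g$ and $n$, they equal the invariants of the flag manifold obtained by contracting the $i$-th Schubert curve, twisted by the alternating sum of the exterior powers of the dual Hodge bundle. Hence their generating series are polynomials divided by $\prod_j(1-\sQ_j)$, and the quantum $K$-theoretic divisor axiom holds in every genus in this range of degrees. These results follow from a comparison theorem for flag bundles over an arbitrary smooth projective variety. The proof obtains the virtual structure sheaf by base change from a smooth stack of principal bundles, to which birational geometry applies.
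\end{abstract}

\maketitle

\section{Introduction.}

Let $X=G/P$ be a flag manifold, where $G$ is a simply-connected simple algebraic group over $\BC$, and $T\subset B\subset P$ are a maximal torus, a Borel subgroup, and a parabolic subgroup. We write $\alpha_j$, $\alpha_j^\vee$, $\vpi_j$, $j\in I$, for the simple roots, simple coroots, and fundamental weights, and $I_P\subset I$ for the subset corresponding to $P$. An effective degree in $H_2(X;\BZ)$ has the form $d=\sum_{j\notin I_P}d_j\alpha_j^\vee$ with $d_j\ge0$. For a character $\lambda$ of $P$, we set $\CO(\lambda):=G\times^P\BC_{-\lambda}$.

Fix $g,n\ge0$ with $2g-2+n>0$. The moduli stack $\Mb_{g,n}(X,d)$ of stable maps carries the virtual structure sheaf $\CO^\vir$ of \cite{Lee}, evaluation maps $\ev_k$ to $X$, and a forgetful map $\ft$ to the stack $\Mb_{g,n}$ of stable curves. For $\gamma_1,\dots,\gamma_n\in K_T(X)$, we set
\begin{equation*}
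\Omega^X_{g,d}(\gamma_1,\dots,\gamma_n):=
\ft_*\Bigl(\CO^\vir\cdot\prod_{k=1}^n\ev_k^*\gamma_k\Bigr)\in K_T(\Mb_{g,n}).
\end{equation*}
The $K$-theoretic Gromov-Witten (KGW) invariants of genus $g$ are the Euler characteristics
\begin{equation*}
\langle\gamma_1,\dots,\gamma_n\mid\beta\rangle_{g,d}:=
\chi^T\bigl(\Mb_{g,n},\,\beta\cdot\Omega^X_{g,d}(\gamma_1,\dots,\gamma_n)\bigr),
\qquad\beta\in K(\Mb_{g,n});
\end{equation*}
we omit $\beta$ when $\beta=1$.

The invariants with $(g,n)=(0,3)$ define the small quantum $K$-theory ring $QK_T(X)$ of \cite{Giv1,Lee}, and three basic facts are known about them. The first is \emph{finiteness}. Although KGW invariants are nonzero in infinitely many degrees, the quantum product is polynomial in the Novikov variables $\sQ_j$. This was proved for Grassmannians in \cite{BM}, in Picard number one in \cite{BCMP1,BCMP2}, and in general in \cite{Kat1,Kat2,ACT}. The second is \emph{functoriality}: pushforward along a projection of flag manifolds becomes a ring homomorphism when the Novikov variables of the contracted curves are set to $1$ \cite{Kat2}; see also \cite{Ros} for comparisons of genus $0$ invariants in type $A$. The third is the \emph{divisor axiom} of Lenart, Naito, Sagaki, and Xu \cite{LNSX}, whose main case reads
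\begin{equation}\label{eq:LNSX}
\langle\CO(-\vpi_i),\gamma_2,\gamma_3\rangle_{0,d}=0
\quad\text{if $d_i>0$ and $\pair{\vpi_i}{\theta^\vee}=1$},
\end{equation}
with $\theta$ the highest root. Naito and Sagaki \cite{NS} went on to compute the $3$-point invariants of $G/B$ with an insertion $\CO(-\lambda)$ for any minuscule weight $\lambda$.

These results concern genus $0$, where the moduli stacks are smooth. For $g\ge1$ the stacks are in general singular, with components of excess dimension. Their KGW invariants are governed by the quantum Riemann-Roch formula of \cite{Giv2}, but we know of no earlier finiteness theorem for them. In this paper, we extend finiteness, functoriality, and the divisor axiom to all $g$ and $n$.

Let $\BE$ be the Hodge bundle on $\Mb_{g,n}$, and set
\begin{equation*}
\sE:=\sum_{j=0}^g(-1)^j\bigl[\textstyle\bigwedge^j\BE^\vee\bigr].
\end{equation*}
Fix an element $\nu=\sum_{j\in I}\nu_j\alpha_j^\vee$ of the coroot lattice such that
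\begin{equation}\label{eq:nu}
\pair{\alpha_j}{\nu}\ge2g+n\quad\text{for all $j\in I$};
\end{equation}
for instance, one can take $g+\lceil n/2\rceil$ times the sum of the positive coroots. For $i\notin I_P$, let $\pi_i:X\to X_i$ be the projection to the flag manifold corresponding to $I_P\cup\{i\}$.

\begin{ithm}\label{ithm:comp}
If $i\notin I_P$ and $d_i\ge\nu_i$, then for all $\gamma_1,\dots,\gamma_n\in K_T(X)$,
\begin{equation}\label{eq:comp}
\Omega^X_{g,d}(\gamma_1,\dots,\gamma_n)=
\sE\cdot\Omega^{X_i}_{g,\pi_{i*}d}(\pi_{i*}\gamma_1,\dots,\pi_{i*}\gamma_n).
\end{equation}
\end{ithm}

The right-hand side does not involve $d_i$. So for given $g$ and $n$, finitely many degrees determine all the KGW invariants of $X$.

\begin{ithm}\label{ithm:finite}
For all $\gamma_1,\dots,\gamma_n\in K_T(X)$, the series
\begin{equation*}
\prod_{j\notin I_P}(1-\sQ_j)\cdot\sum_d\sQ^d\,\Omega^X_{g,d}(\gamma_1,\dots,\gamma_n)
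\end{equation*}
is a polynomial, of degree at most $\nu_j$ in $\sQ_j$. If $d_j\ge\nu_j$ for all $j\notin I_P$, and $r$ is the Picard number of $X$, then
\begin{equation}\label{eq:stable}
\Omega^X_{g,d}(\gamma_1,\dots,\gamma_n)=\sE^{\,r}\cdot\prod_{k=1}^n\chi^T(X,\gamma_k).
\end{equation}
\end{ithm}

The divisor axiom takes the following form; here $\CO^{s_i}$ is the class of the opposite Schubert divisor.

\begin{ithm}\label{ithm:divisor}
Let $n\ge1$, $i\notin I_P$, and $d_i\ge\nu_i$. Then $\Omega^X_{g,d}(\CO(-\lambda),\gamma_2,\dots,\gamma_n)=0$ for every character $\lambda$ of $P$ with $\pair{\lambda}{\alpha_i^\vee}=1$. If in addition $2g-3+n>0$, then
\begin{equation*}
\langle\CO^{s_i},\gamma_2,\dots,\gamma_n\rangle_{g,d}=
\langle\gamma_2,\dots,\gamma_n\mid1-\BE^\vee\rangle_{g,d}.
\end{equation*}
\end{ithm}

These theorems follow from a result in which the base of the fibration is arbitrary (see Theorem~\ref{thm:bundle}).

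\begin{ithm}\label{ithm:bundle}
Let $Y$ be a smooth projective variety, and let $\pi:X\to Y$ be a bundle of flag manifolds of Picard number $r$, associated to a principal bundle under a connected reductive group with simply-connected derived group. If $d\in H_2(X;\BZ)$ is large along the fibers, in the sense of Definition~\ref{dfn:large}, then
\begin{equation*}
\Omega^X_{g,d}(\gamma_1,\dots,\gamma_n)=
\sE^{\,r}\cdot\Omega^Y_{g,\pi_*d}(\pi_*\gamma_1,\dots,\pi_*\gamma_n).
\end{equation*}
\end{ithm}

\begin{irem}
For $X=\BP^1$ and $n$ even, the bound $d\ge g+n/2$ given by \eqref{eq:nu} is sharp in every genus (see Example~\ref{ex:P1}). It is not optimal for all $X$, as \eqref{eq:LNSX} indicates. The class $\beta\in K(\Mb_{g,n})$ is arbitrary, so cotangent lines of the stabilized curve may be inserted; we do not treat cotangent lines of the domain of the stable map.
\end{irem}

The idea of the proof is as follows. A map from a curve to $G/P$ is a reduction to $P$ of the trivial $G$-bundle. If the $G$-bundle is allowed to vary, the obstructions disappear: one obtains a proper morphism between \emph{smooth} stacks, whose derived fiber over the trivial bundle is the space of stable maps with its virtual structure. The derived direct image of the structure sheaf under this morphism is a birational invariant. It can therefore be computed from a general bundle on a general curve. There we show that, in large degree, the space of reductions is fibered over a power of the Jacobian with $\CO$-acyclic general fiber. The Jacobians account for the factors $\sE$.

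Several ingredients have predecessors. Koll\'ar's theorem on direct images was brought into genus $0$ quantum $K$-theory in \cite{BM}. For a fixed smooth curve, Campbell \cite{Cam} used stable maps to construct a smooth relative compactification of the stack of $B$-bundles. Our Proposition~\ref{prop:abel} is an effective version, with point conditions and for zero-cycles, of the theorems on Abel maps of de Jong, He, and Starr \cite{dJHS} and of Zhu \cite{Zhu}; the device of attaching vertical lines to sections comes from their work.

In Section~\ref{sec:prelim}, we set up notation and collect the known results that we use. In Section~\ref{sec:main}, we construct the smooth stacks, study their Abel maps, and prove the theorems above. Appendix~\ref{sec:example} contains two examples.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Notation for reductive groups and principal bundles.}

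We work over $\BC$. From here through Theorem~\ref{thm:bundle}, $H$ is a connected reductive group with simply-connected derived group, and the symbols $T\subset B\subset P$, $I$, $I_P$, $\alpha_j$, $\alpha_j^\vee$ refer to $H$. We choose characters $\vpi_i$ of $T$ with $\pair{\vpi_i}{\alpha_j^\vee}=\delta_{ij}$. Let $P_i$ be the parabolic subgroup with $I_{P_i}=\{i\}$. We set
\begin{equation*}
Q^{\vee,+}:=\sum_{j\in I}\BZ_{\ge0}\alpha_j^\vee,\qquad
\Gamma_P:=X_*(T)\Big/\sum_{j\in I_P}\BZ\alpha_j^\vee .
\end{equation*}
The group $\Gamma_P$ is the lattice dual to the character group of $P$. An element of $\Gamma_P$ and its image in $\Gamma_{P'}$, for $P\subset P'$, are denoted by the same letter.

The \emph{degree} of a principal $P$-bundle $F$ on a projective curve is the element $\delta\in\Gamma_P$ with $\pair{\lambda}{\delta}=\deg(F\times^P\BC_{-\lambda})$ for all characters $\lambda$ of $P$. On a smooth connected curve, the stack of $P$-bundles of a given degree is connected, and every $H$-bundle is trivial on a Zariski neighborhood of any finite set of points (see \cite{DS,Hof}). For an $H$-bundle $E$, sections of $E/P$ are the same as reductions of $E$ to $P$. We write $\CO(\lambda)$ for the line bundle $E\times^P\BC_{-\lambda}$ on $E/P$. A fiber of $E/B\to E/P_i$ is called a \emph{line of color $i$}; it has degree $\alpha_i^\vee$.

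\begin{dfn}\label{dfn:large}
An element of $\Gamma_P$ is \emph{large} if it is the image of $\nu+\epsilon$ for some $\epsilon\in Q^{\vee,+}$ and some $\nu\in X_*(T)$ such that $\pair{\alpha_j}{\nu}\ge2g+n$ for all $j\in I$.

Let $\CE$ be an $H$-bundle on a smooth projective variety $Y$, and $X=\CE/P$. For $d\in H_2(X;\BZ)$, define $\delta(d)\in\Gamma_P$ by $\pair{\lambda}{\delta(d)}=\int_dc_1(\CO(\lambda))$. We say that $d$ is \emph{large along the fibers} if $\delta(d)$ is large.
\end{dfn}

\subsection{Virtual structure sheaves.}\label{subsec:vir}

Let $\FM$ be the smooth Artin stack of prestable curves $(C,p)$ of genus $g$ with $n$ marked points $p=(p_1,\dots,p_n)$. We write $\BE$ for the Hodge bundle on $\FM$ and on any stack over it; the fiber of $\BE^\vee$ is $H^1(C,\CO_C)$.

Let $Y$ be a smooth projective variety or the classifying stack of a linear algebraic group. We denote by $\bR\Map(Y)$ the derived stack over $\FM$ of maps $f:C\to Y$. Its relative tangent complex at $f$ is $R\Gamma(C,f^*T_Y)$, and $\bR\Map$ takes fiber products to derived fiber products. For $Y=BP$, this complex lies in degrees $-1$ and $0$. Hence $\FB_P:=\bR\Map(BP)$ is an ordinary Artin stack, smooth over $\FM$; it is the stack of prestable curves with a $P$-bundle.

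For a smooth projective variety $Y$, the stable maps of class $d$ form an open substack $\bR\Mb_{g,n}(Y,d)$ of $\bR\Map(Y)$. Its truncation is $\Mb_{g,n}(Y,d)$, on which it induces the usual obstruction theory \cite{STV}. The alternating sum of the cohomology sheaves of its structure sheaf is the class $\CO^\vir$ of \cite{Lee}; see \cite{CK,MR,Kha}.

\subsection{Zero-cycles.}

For a projective scheme $V$, we set $A_0(V):=CH_0(V)\otimes\BQ$. For a Deligne-Mumford stack with projective coarse space, $A_0$ refers to the coarse space.

\begin{lem}\label{lem:A0}
Let $h:V\to W$ be a surjective morphism of projective schemes.
\begin{enumerate}
\item If all fibers of $h$ are rationally chain connected, then $h_*:A_0(V)\to A_0(W)$ is bijective.
\item Assume that $V$ and $W$ have quotient singularities. If, component by component, $V$ is birational over $W$ to $W\times\BP^m$, then $h_*$ is bijective.
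\item Assume that $V$ has quotient singularities. Then $A_0(V)$ is spanned by the points of any dense open subset. If $A_0(V)\cong\BQ$, then every smooth projective model $\widetilde V$ of $V$ is connected and has $H^j(\widetilde V,\CO)=0$ for $j>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Send a point of $W$ to the class of any point above it. Given a curve in $W$ and a rational function $\varphi$ on it, choose a curve in $V$ that covers it, say with degree $m$. Then $m\operatorname{div}\varphi$ is sent to $\operatorname{div}h^*\varphi$. So we obtain a well-defined inverse of $h_*$.

Quotient singularities are log terminal, so the fibers of a resolution are rationally chain connected \cite{HM}. By (1), it is enough to prove (2) and (3) for smooth varieties. In that case (2) is the stable birational invariance of $CH_0$ \cite[Theorem~3.3 and Example~16.1.11]{Ful}. Part (3) follows from the moving lemma for zero-cycles and the theorem of Mumford and Roitman (see \cite{BS}).
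\end{proof}

\subsection{Higher direct images.}

Koll\'ar proved the following for projective varieties; the form given here follows by compactifying.

\begin{thm}[{\cite[Theorem~7.1]{Kol1}, \cite[Theorem~2.6]{Kol2}}]\label{thm:kollar}
Let $f:V\to S$ be a surjective projective morphism of smooth irreducible quasi-projective varieties.
\begin{enumerate}
\item If a general fiber $F$ is connected and $H^j(F,\CO_F)=0$ for $j>0$, then $Rf_*\CO_V=\CO_S$.
\item Assume that $f$ is smooth outside a simple normal crossing divisor $D\subset S$, and that the local monodromies of $R^jf_*\BC$ around $D$ are unipotent. Let $\overline{\mathcal H}{}^j$ be Deligne's canonical extension, with its Hodge filtration. Then the natural isomorphism $R^jf_*\CO_V\cong\Gr_F^0\overline{\mathcal H}{}^j$ on $S\setminus D$ extends to an isomorphism of vector bundles on $S$.
\end{enumerate}
\end{thm}

\section{Stabilization of KGW invariants.}\label{sec:main}

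\subsection{The stack of stable sections.}

A morphism $c:(C',p')\to(C,p)$ of $n$-pointed prestable curves of genus $g$ is a \emph{contraction} if $\CO_C\to Rc_*\CO_{C'}$ is an isomorphism. It collapses some trees of rational curves and is an isomorphism elsewhere. Let $\FM'$ be the stack of contractions, and let $\sigma,\tau:\FM'\to\FM$ send a contraction to its source and target, respectively.

\begin{lem}\label{lem:etale}
The morphism $\sigma$ is \'etale. For $Y$ as in Section~\ref{subsec:vir}, composition with $c$ defines an \'etale morphism $\tau^*\bR\Map(Y)\to\sigma^*\bR\Map(Y)$ over $\FM'$.
\end{lem}

\begin{proof}
Let $C'_R$ be a deformation of $C'$ over an Artin local ring $R$. Since $R^1c_*\CO_{C'}=0$, the sheaf $c_*\CO_{C'_R}$ is flat over $R$ and reduces to $\CO_C$. It defines a deformation of $C$ to which $c$ extends, and this deformation is unique up to a unique isomorphism. Thus $\sigma$ is \'etale. The second morphism is \'etale because $R\Gamma(C,f^*T_Y)\to R\Gamma(C',c^*f^*T_Y)$ is an isomorphism, by the projection formula.
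\end{proof}

Let $\FA_P$ be the stack of tuples $\xi=(C,p,E,x)$, where $(C,p,E)\in\FB_H$ and $x=(x_1,\dots,x_n)$ with $x_k\in E_{p_k}/P$. It is smooth over $\FM$. For $\delta\in\Gamma_P$, let $\FA_P^\delta$ be the open and closed substack on which the degree of $E$ is the image of $\delta$ in $\Gamma_H$.

\begin{dfn}
A \emph{stable section} over $\xi=(C,p,E,x)$ is a stable map $f:(C',p')\to E/P$ such that $f(p'_k)=x_k$ for all $k$ and the induced map $c:C'\to C$ is a contraction. Its degree is that of the $P$-bundle on $C'$ pulled back from $E\to E/P$. It is \emph{ordinary} if $C'$ is smooth; in this case $C'=C$ and $f$ is a section.
\end{dfn}

Let $\FS_P^\delta$ be the stack of pairs $(\xi,f)$ with $f$ a stable section of degree $\delta$, and let
\begin{equation*}
\Pi:\FS_P^\delta\longrightarrow\FA_P^\delta
\end{equation*}
be the projection.

\begin{prop}\label{prop:smooth}
The stack $\FS_P^\delta$ is smooth and irreducible, and the ordinary sections form a dense open substack. The morphism $\Pi$ is proper. Locally on $\FA_P^\delta$ in the smooth topology, its source is a Deligne-Mumford stack whose coarse space is projective over the base.
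\end{prop}

\begin{proof}
A point of $\FS_P^\delta$ consists of a contraction $c:C'\to C$, an $H$-bundle $E$ on $C$, and a reduction of $c^*E$ to $P$, subject to open conditions; the points $x_k$ are determined by these data. That is, we have an open immersion
\begin{equation}\label{eq:open}
\FS_P^\delta\subset\tau^*\FB_H\times_{\sigma^*\FB_H}\sigma^*\FB_P.
\end{equation}
By Lemma~\ref{lem:etale}, the right-hand side is \'etale over $\FB_P$. Hence $\FS_P^\delta$ is smooth, and the locus where $C'$ is smooth is dense. This locus is the stack of smooth pointed curves with a $P$-bundle of degree $\delta$, which is connected.

Locally on $\FA_P^\delta$, the family $E/P$ is projective, and the stable sections of degree $\delta$ have a fixed degree with respect to a suitable polarization. The stable maps to $E/P$ of this degree with $f(p_k')=x_k$ form a proper Deligne-Mumford stack with projective coarse space \cite{AV}, in which $\FS_P^\delta$ is open. It remains to see that it is closed. A point of its closure is the limit of a family of ordinary sections over a discrete valuation ring. In such a family, $c$ is a proper birational morphism between surfaces with at worst singularities of type $A$. These are rational, so $Rc_*\CO=\CO$. By base change, the limit is a contraction.
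\end{proof}

\subsection{Fibers of the Abel map.}

In this subsection $C$ is smooth; we indicate this by the subscript ``sm''. A stable section $f$ then consists of a section $s:C\to E/P$, its \emph{main component}, together with rational trees in the fibers over finitely many points $z\in C$. If $\epsilon_z$ denotes the degree of the tree over $z$, then for $i\notin I_P$,
\begin{equation}\label{eq:abel}
a_i(f):=\det Rc_*f^*\CO(\vpi_i)\cong
s^*\CO(\vpi_i)\otimes\CO_C\Bigl(\sum_z\pair{\vpi_i}{\epsilon_z}\,z\Bigr).
\end{equation}
The determinant is defined in families. Let $\FJ_P^\delta\to\FA^\delta_{P,\sm}$ be the family with fibers $\prod_{i\notin I_P}\Pic^{\pair{\vpi_i}{\delta}}(C)$; it is a smooth irreducible stack. The $a_i$ define a proper morphism
\begin{equation*}
a:\FS^\delta_{P,\sm}\longrightarrow\FJ_P^\delta,
\end{equation*}
the \emph{Abel map}.

\begin{prop}\label{prop:abel}
If $\delta\in\Gamma_P$ is large, then $a$ is surjective, and a very general fiber $F$ of $a$ satisfies $A_0(F)\cong\BQ$.
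\end{prop}

\begin{proof}
Surjectivity follows from the second assertion, because $a$ is proper. We will compare the fibers for all parabolic subgroups and all degrees having a fixed image in $\Gamma_H$.

Take an irreducible smooth chart of the corresponding component of $\FA_{B,\sm}$ over which the curve has a section $y$ disjoint from the marked points. Choose a very general point $\xi=(C,p,E,x)$ of the chart and a very general $(\ell_i)_{i\in I}\in\Pic^0(C)^I$. Set $\ell_i^\delta:=\ell_i\otimes\CO_C(\pair{\vpi_i}{\delta}y)$. For each $P$ and $\delta$, let $F_P^\delta$ be the fiber of the Abel map over the point of $\FJ_P^\delta$ given by $\xi$ and $(\ell_i^\delta)_{i\notin I_P}$. These countably many fibers are all very general. In particular, each is smooth (possibly empty), and meets any dense open substack specified in advance in a dense subset.

For $\delta\in\Gamma_B$, projecting to $E/P$ and stabilizing gives a proper morphism of smooth irreducible stacks
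\begin{equation}\label{eq:h}
h:\FS^\delta_{B,\sm}\longrightarrow
\FZ_P^\delta:=\FS^\delta_{P,\sm}\times_{\FJ_P^\delta}\FJ_B^\delta
\end{equation}
over $\FJ_B^\delta$. It restricts to a morphism $F_B^\delta\to F_P^\delta$.

\begin{claim}\label{c:one}
If $\pair{\alpha_i}{\delta}\ge2g+n-1$, then $A_0(F_B^\delta)\to A_0(F_{P_i}^\delta)$ is bijective.
\end{claim}

\noindent{\it Proof of Claim~\ref{c:one}.}
Consider a point of $\FZ_{P_i}^\delta$ whose section of $E/P_i$ is ordinary, and let $L$ be its coordinate in $\Pic^{\pair{\vpi_i}{\delta}}(C)$. The preimage of the section in $E/B$ is the bundle $\BP(V)$ of one-dimensional quotients of the rank two bundle $V$ on $C$ obtained by pushing forward $\CO(\vpi_i)$. We have $\deg V=\pair{2\vpi_i-\alpha_i}{\delta}$, and so $\deg(V^\vee\otimes L)=\pair{\alpha_i}{\delta}$. Let $N$ be the space of homomorphisms $V\to L$ whose value at each $p_k$ factors through the quotient $x_k$. By the Riemann-Roch theorem,
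\begin{equation*}
\dim N\ge\pair{\alpha_i}{\delta}+2(1-g)-n\ge1.
\end{equation*}
A nonzero element of $N$, with divisor of zeros $\sum m_zz$, defines a section of $\BP(V)$. Attach to it a rational $m_z$-fold cover of the fiber over each $z$. If $p_k$ is one of the $z$, place the $k$-th marked point on this cover above $x_k$, inserting a contracted component if necessary. The result lies in the fiber of $h$. Thus $h$ is dominant, and hence surjective.

The ordinary sections in this fiber of $h$ form the open subset of the projective space of $N$ given by surjective homomorphisms. Let $\mathfrak U\subset\FZ_{P_i}^\delta$ be the dense open substack where the section is ordinary and $\dim N$ is minimal. Since the source of $h$ is irreducible, the ordinary sections in $h^{-1}(\mathfrak U)$ are dense in it. Now pass to our very general fibers. Over the dense open subset $\mathfrak U\cap F_{P_i}^\delta$ of $F_{P_i}^\delta$, the spaces $N$ form a vector bundle, and a dense open subset of $F_B^\delta$ is open in its projectivization. As $F_B^\delta\to F_{P_i}^\delta$ is surjective, Lemma~\ref{lem:A0}\,(2) applies. \bqed

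\medskip

Call a section $s$ of $E/B$ \emph{pointed} if $s(p_k)=x_k$ for all $k$.

\begin{claim}\label{c:two}
Let $s$ be a pointed section. All points of $F_B^\delta$ with main component $s$ have the same class in $A_0(F_B^\delta)$.
\end{claim}

\noindent{\it Proof of Claim~\ref{c:two}.}
Call such a point a \emph{comb} if each noncontracted vertical component maps isomorphically onto a line of some color and has just one special point.

We first move an arbitrary point to a comb, by an argument of Kim and Pandharipande \cite{KP}. The tree over $z\in C$ is a stable map to $E_z/B$ with one or two marked points, which map to $s(z)$. The Borel subgroup fixing $s(z)$ acts on the coarse space of such maps. The closure of an orbit is rationally chain connected and contains a fixed point. For a fixed point, the image is a union of lines through $s(z)$, and all special points and ramification points lie over $s(z)$. A connected cover of $\BP^1$ branched over at most one point has degree one. So, treating one $z$ at a time, we join the given point to a comb by a chain of rational curves. By \eqref{eq:abel}, the chain stays in $F_B^\delta$.

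Next we compare combs. Write $\delta-\deg s=\sum_ie_i\alpha_i^\vee$, and set $e:=\sum_ie_i$. Let $K$ be the fiber over $p$ of the map $\Mb_{g,n+e}(C,[C])\to C^n$, and give the color $i$ to $e_i$ of the last $e$ marked points. Composing with $s$ and attaching a line of the given color at each of these points, we get a family over $K$ that is invariant under the product $\Sigma$ of the symmetric groups $S_{e_i}$. The morphism
\begin{equation*}
K/\Sigma\longrightarrow\prod_{i\in I}\Sym^{e_i}C
\end{equation*}
is surjective, and each fiber is the image of a product of spaces $\Mb_{0,m}$. Let $K'$ be the preimage of the product of the complete linear systems $|\ell_i^\delta\otimes s^*\CO(-\vpi_i)|$. By \eqref{eq:abel}, $K'$ maps onto the set of combs in $F_B^\delta$ with main component $s$. If this set is nonempty, then $A_0(K')\cong\BQ$ by Lemma~\ref{lem:A0}\,(1). \bqed

\medskip

When $F_B^\delta$ contains a point with main component $s$, we denote its class by $[s]_\delta$.

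\begin{claim}\label{c:three}
Let $s$ and $s'$ be pointed sections. If all the numbers $\pair{\vpi_i}{\delta}$ are sufficiently big, then $[s]_\delta$ and $[s']_\delta$ are defined and equal.
\end{claim}

\noindent{\it Proof of Claim~\ref{c:three}.}
Trivialize $E$ on a nonempty open subset $U\subset C$ containing the $p_k$. After shrinking $U$ around the $p_k$, we may assume that $s(U)$ and $s'(U)$ lie in one translate of the open cell of $H/B$, which is an affine space. Set $s_t:=(1-t)s+ts'$ for $t\in\BA^1$; then $s_t(p_k)=x_k$. The resulting rational map $C\times\BA^1\dashrightarrow E/B$ is undefined at only finitely many points. Hence the $s_t$, for $t$ in a dense open subset $U'\subset\BA^1$, form a family of pointed sections of some degree $\delta'$. The line bundles $L_i:=s_t^*\CO(\vpi_i)$ do not depend on $t\in U'$, since a Picard variety contains no rational curves.

Assume that $\pair{\vpi_i}{\delta-\delta'}\ge2g+1$ for all $i$. Then we can choose reduced divisors $D_i\in|\ell_i^\delta\otimes L_i^{-1}|$ that are disjoint from each other and from the $p_k$. Attaching to $s_t$ a line of color $i$ over each point of $D_i$ gives a morphism $U'\to F_B^\delta$. It extends to a morphism from $\BA^1$ to the coarse space. The values at $t=0$ and $t=1$ contain $s(U)$ and $s'(U)$ in their images, so their main components are $s$ and $s'$. \bqed

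\medskip

We can now prove the proposition.

\medskip
\paragraph{\bf Case 1.}
Assume that $P=B$. Fix $\nu$ as in Definition~\ref{dfn:large}, and let $0\ne\epsilon\in Q^{\vee,+}$. Since $\epsilon$ has positive norm, there is an $i$ such that $\epsilon-\alpha_i^\vee\in Q^{\vee,+}$ and $\pair{\alpha_i}{\epsilon}\ge1$. Then
\begin{equation*}
\pair{\alpha_i}{\nu+\epsilon-\alpha_i^\vee}\ge2g+n-1.
\end{equation*}
The degrees $\nu+\epsilon-\alpha_i^\vee$ and $\nu+\epsilon$ have the same image in $\Gamma_{P_i}$, so Claim~\ref{c:one} gives isomorphisms
\begin{equation*}
A_0(F_B^{\nu+\epsilon-\alpha_i^\vee})\cong A_0(F_{P_i}^{\nu+\epsilon})\cong A_0(F_B^{\nu+\epsilon}).
\end{equation*}
Attaching a line of color $i$ over $y$ takes a point of $F_B^{\nu+\epsilon-\alpha_i^\vee}$ to a point of $F_B^{\nu+\epsilon}$ with the same main component and the same image in $F_{P_i}^{\nu+\epsilon}$. By induction, we obtain for every $\epsilon\in Q^{\vee,+}$ an isomorphism
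\begin{equation}\label{eq:transition}
A_0(F_B^\nu)\cong A_0(F_B^{\nu+\epsilon})
\end{equation}
that sends $[s]_\nu$ to $[s]_{\nu+\epsilon}$ for each ordinary section $s\in F_B^\nu$.

Pointed sections exist, by interpolation in a translate of the open cell. Hence $F_B^{\nu+\epsilon}\ne\emptyset$ for some $\epsilon$ by Claim~\ref{c:three}, and so $F_B^\nu\ne\emptyset$ by \eqref{eq:transition}. If $s,s'\in F_B^\nu$ are ordinary, then $[s]_\nu=[s']_\nu$, again by Claim~\ref{c:three} and \eqref{eq:transition}. Ordinary sections are dense in $F_B^\nu$, so $A_0(F_B^\nu)\cong\BQ$ by Lemma~\ref{lem:A0}\,(3). By \eqref{eq:transition}, the same holds for every $\nu+\epsilon$.

\medskip
\paragraph{\bf Case 2.}
Let $P$ be arbitrary, with Levi quotient $M$. Lift $\delta$ to $\nu+\epsilon$ as in Definition~\ref{dfn:large}, and add a big multiple of the sum of the positive coroots of $M$. We get a lift, still denoted by $\delta$, that is large both for $H$ and for $M$. Consider a point of $\FZ_P^\delta$ whose section is ordinary, and thus defines an $M$-bundle on $C$. The fiber of \eqref{eq:h} over this point is a fiber of the Abel map for $M$ and its Borel subgroup. It is nonempty by Case~1 applied to $M$. Therefore $h$ is surjective, and so is $F_B^\delta\to F_P^\delta$. By Case~1 for $H$, we conclude that $A_0(F_P^\delta)\cong\BQ$.
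\end{proof}

\subsection{The direct image of the structure sheaf.}

The next theorem holds over all of $\FA_P^\delta$, including nodal curves and special bundles. Set $r:=\#(I\setminus I_P)$.

\begin{thm}\label{thm:direct}
If $\delta\in\Gamma_P$ is large, then $R^j\Pi_*\CO_{\FS_P^\delta}\cong\bigwedge^j\bigl((\BE^\vee)^{\oplus r}\bigr)$ for all $j\ge0$.
\end{thm}

\begin{proof}
Let $q:\FJ_P^\delta\to\FA_{P,\sm}^\delta$ be the projection. For every $m$, the Hodge structure $H^1(\Pic^m(C))$ is canonically isomorphic to $H^1(C)$. Hence $R^jq_*\BC$ is the variation of Hodge structure with fibers $\bigwedge^j(H^1(C,\BC)^{\oplus r})$. In particular, over $\FA^\delta_{P,\sm}$ we have a morphism
\begin{equation}\label{eq:pull}
{\textstyle\bigwedge^j}\bigl((\BE^\vee)^{\oplus r}\bigr)=R^jq_*\CO\xrightarrow{\ a^*\ }R^j\Pi_*\CO.
\end{equation}
We will show that it extends to an isomorphism on each small smooth chart $S\to\FA_P^\delta$. Such extensions are unique, because the sheaves are then locally free; so they descend to $\FA_P^\delta$.

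The morphism $S\to\FM$ is smooth. We may therefore assume that $S$ is smooth, affine, and irreducible, that the family of curves $C_S\to S$ is projective with smooth total space, and that its singular fibers lie over a simple normal crossing divisor $D$. Let $J\to S\setminus D$ be the pullback of $\FJ_P^\delta$. Extend it to a projective morphism $\bar q:\bar J\to S$ with $\bar J$ smooth and irreducible.

Let $V$ be the coarse space of the pullback of $\FS_P^\delta$ to $S$. By Proposition~\ref{prop:smooth}, it is projective over $S$ and has quotient singularities, which are rational. Choose a resolution $\widetilde V\to V$ on which the Abel map becomes a morphism $\tilde a:\widetilde V\to\bar J$. Since $\FS_P^\delta$ is irreducible and $a$ is surjective, every component of $\widetilde V$ dominates $\bar J$. By Proposition~\ref{prop:abel} and Lemma~\ref{lem:A0}\,(3), a general fiber of $\tilde a$ is connected and has no higher cohomology of $\CO$. So $\widetilde V$ is irreducible, and $R\tilde a_*\CO=\CO$ by Theorem~\ref{thm:kollar}\,(1). We obtain an isomorphism
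\begin{equation*}
R\bar q_*\CO_{\bar J}\cong(R\Pi_*\CO)|_S,
\end{equation*}
which is given by $a^*$ over $S\setminus D$.

The local monodromies of $H^1(C,\BC)$ around $D$ are unipotent, by the Picard-Lefschetz formula. Let $\overline{\mathcal H}$ be the canonical extension of this variation. Theorem~\ref{thm:kollar}\,(2) for $C_S\to S$ gives $\Gr_F^0\overline{\mathcal H}=\BE^\vee$. For unipotent monodromy, canonical extensions and their Hodge filtrations commute with direct sums and exterior powers. Hence Theorem~\ref{thm:kollar}\,(2) for $\bar q$ gives
\begin{equation*}
R^j\bar q_*\CO_{\bar J}\cong\Gr_F^0{\textstyle\bigwedge^j}(\overline{\mathcal H}{}^{\oplus r})
={\textstyle\bigwedge^j}\bigl((\BE^\vee)^{\oplus r}\bigr).
\end{equation*}
Together, these isomorphisms extend \eqref{eq:pull}.
\end{proof}

\subsection{Main results.}

Let $\CE$ be an $H$-bundle on a smooth projective variety $Y$, and let $\pi:X=\CE/P\to Y$. Assume that a linear algebraic group $A$, possibly trivial, acts on $\CE$ and commutes with $H$. For $d\in H_2(X;\BZ)$, we set
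\begin{equation*}
Z:=\Mb_{g,n}(Y,\pi_*d)\times_{Y^n}X^n.
\end{equation*}
Let $\CO_Z^\vir$ be the pullback of $\CO^\vir$ along the smooth projection $Z\to\Mb_{g,n}(Y,\pi_*d)$. Stabilization and evaluation define a morphism $\Phi:\Mb_{g,n}(X,d)\to Z$.

\begin{thm}\label{thm:bundle}
If $d$ is large along the fibers, then
\begin{equation}\label{eq:push}
\Phi_*\CO^\vir=\sE^{\,r}\cdot\CO_Z^\vir
\end{equation}
in the Grothendieck group of $A$-equivariant coherent sheaves on $Z$. Consequently, the formula of Theorem~\ref{ithm:bundle} holds in $K_A(\Mb_{g,n})$ for all $\gamma_1,\dots,\gamma_n\in K_A(X)$.
\end{thm}

\begin{proof}
Set $\delta:=\delta(d)$. Since $X=Y\times_{BH}BP$, the derived enhancement of $Z$ is
\begin{equation*}
\bR Z=\bR\Mb_{g,n}(Y,\pi_*d)\times_{\FB_H}\FA_P^\delta,
\end{equation*}
where a map $u:C\to Y$ is sent to the bundle $u^*\CE$. We claim that there is an equivalence
\begin{equation}\label{eq:square}
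\bR Z\times_{\FA_P^\delta}\FS_P^\delta\simeq\bR\Mb_{g,n}(X,d),
\end{equation}
all fiber products being derived.

By \eqref{eq:open}, the left-hand side is an open substack of the first term of
\begin{align*}
\tau^*\bR\Map(Y)\times_{\sigma^*\FB_H}\sigma^*\FB_P
&\longrightarrow\sigma^*\bR\Map(Y)\times_{\sigma^*\FB_H}\sigma^*\FB_P\\
&\qquad=\sigma^*\bR\Map(X)\longrightarrow\bR\Map(X).
\end{align*}
Both arrows are \'etale by Lemma~\ref{lem:etale}. It is therefore enough to check \eqref{eq:square} on truncations.

An object of the truncation of the left-hand side is a stable map $u:C\to Y$ together with a stable section $C'\to C\times_YX$ of degree $\delta$. The composite $f:C'\to X$ is stable. Indeed, a component contracted by $f$ is either contracted in $C\times_YX$, or maps birationally to a component contracted by $u$; in the latter case its normalization has at least as many special points as that of its image. The class of $f$ is $d$, because $H_2(H/P)\to H_2(X)\to H_2(Y)$ is exact and $d\mapsto\delta(d)$ is injective on $H_2(H/P)$. Conversely, for a family of stable maps $f:C'\to X$, the map $\pi\circ f$ factors uniquely as a contraction followed by a stable map, namely its stabilization \cite{BeM}. This proves \eqref{eq:square}, and identifies $\Phi$ with the truncation of the base change of $\Pi$.

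The morphism $\Pi$ is proper and relatively Deligne-Mumford in characteristic zero, so $R\Pi_*$ commutes with derived base change. Hence the direct image on $\bR Z$ of the structure sheaf of $\bR\Mb_{g,n}(X,d)$ is the pullback of $R\Pi_*\CO$. By Theorem~\ref{thm:direct}, it has a finite filtration with graded pieces
\begin{equation*}
{\textstyle\bigwedge^j}\bigl((\BE^\vee)^{\oplus r}\bigr)\otimes\CO_{\bR Z}[-j],\qquad0\le j\le rg.
\end{equation*}
This filtration is $A$-equivariant, since $\bR Z\to\FA_P^\delta$ factors through $[\bR Z/A]$. Taking classes gives \eqref{eq:push}.

Finally, multiply \eqref{eq:push} by the pullback of $\gamma_1\boxtimes\cdots\boxtimes\gamma_n$ from $X^n$. By flat base change, the pushforward of this class to $\Mb_{g,n}(Y,\pi_*d)$ is $\prod_k\ev_k^*\pi_*\gamma_k$. The Hodge bundle is pulled back from $\Mb_{g,n}$, so the last assertion follows from the projection formula.
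\end{proof}

We now return to the notation of the Introduction.

\begin{proof}[Proof of Theorem~\ref{ithm:comp}]
Set $J:=\{j\notin I_P\mid d_j\ge\nu_j\}$, so that $i\in J$. Let $P'$ be the parabolic subgroup with $I_{P'}=I_P\cup J$, and let $\pi:X\to Y:=G/P'$ be the projection. If $R$ is the unipotent radical of $P'$, then $H:=P'/R$ has simply-connected derived group, and $\pi$ is the flag bundle associated to the $T$-equivariant $H$-bundle $G/R\to Y$. Set
\begin{equation*}
\nu':=\nu-\sum_{l\notin I_{P'}}(\nu_l-d_l)\alpha_l^\vee.
\end{equation*}
For $j\in I_{P'}$ and $l\notin I_{P'}$, we have $\nu_l>d_l$ and $\pair{\alpha_j}{\alpha_l^\vee}\le0$. Hence $\pair{\alpha_j}{\nu'}\ge2g+n$ for all $j\in I_{P'}$. Since $\delta(d)$ is the image of $\nu'+\sum_{j\in J}(d_j-\nu_j)\alpha_j^\vee$, the class $d$ is large along the fibers of $\pi$. Theorem~\ref{thm:bundle} gives
\begin{equation}\label{eq:J}
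\Omega^X_{g,d}(\gamma_1,\dots,\gamma_n)=
\sE^{\,\#J}\cdot\Omega^Y_{g,\pi_*d}(\pi_*\gamma_1,\dots,\pi_*\gamma_n).
\end{equation}
The same argument applies to $X_i$ and $\pi_{i*}d$, with $J\setminus\{i\}$ in place of $J$ and with the same $Y$. Comparing the two formulas yields \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:finite}]
By Theorem~\ref{ithm:comp}, we have $\Omega^X_{g,d}=\Omega^X_{g,d-\alpha_j^\vee}$ whenever $d_j>\nu_j$. Thus $(1-\sQ_j)\sum_d\sQ^d\Omega^X_{g,d}$ has degree at most $\nu_j$ in $\sQ_j$, and multiplying by the other factors $1-\sQ_l$ preserves this property. Equation \eqref{eq:stable} is the case of \eqref{eq:J} in which $Y$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:divisor}]
If $\pair{\lambda}{\alpha_i^\vee}=1$, then $R\pi_{i*}\CO(-\lambda)=0$ by Bott's theorem, and the first assertion follows from Theorem~\ref{ithm:comp}. The class $1-\CO^{s_i}$ is the product of $\CO(-\vpi_i)$ and a character of $T$. Hence the insertion $\CO^{s_i}$ may be replaced by $1$. The map that forgets the first marked point is the universal curve over $\Mb_{g,n-1}(X,d)$, and $\CO^\vir$ is compatible with pullback along it \cite{Lee}. The direct image of the structure sheaf of the universal curve is $1-\BE^\vee$, which gives the second assertion.
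\end{proof}

\appendix

\section{Examples.}\label{sec:example}

\begin{ex}\label{ex:P1}
Let $X=\BP^1$, and let $\gamma$ be the nonequivariant class of a point. We have $\gamma\star\gamma=\sQ$ in $QK(X)$, and the quantum $K$-metric comes from the linear form taking the value $1/(1-\sQ)$ on both $1$ and $\gamma$. For $u=\pm\sqrt{\sQ}$, this form takes the value $1/(2u(1-u))$ on the idempotent $(1+\gamma/u)/2$. The rank of a class on $\Mb_{g,n}$ can be computed at a maximally degenerate curve. So the gluing axioms of \cite{Lee} give
\begin{equation*}
\sum_{d\ge0}\sQ^d\rank\Omega^X_{g,d}(\gamma,\dots,\gamma)=
\sum_{u=\pm\sqrt{\sQ}}u^n\bigl(2u(1-u)\bigr)^{g-1}.
\end{equation*}
Let $n$ be even. For $g=0$, the right-hand side is $\sQ^{n/2}/(1-\sQ)$. For $g\ge1$, it is a polynomial of degree $g+n/2-1$ with leading coefficient $(-1)^{g-1}2^g$. The rank of $\sE$ is $1$ for $g=0$ and $0$ for $g\ge1$. This agrees with \eqref{eq:stable} for $d\ge g+n/2$, and shows that \eqref{eq:stable} fails for $d=g+n/2-1$.
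\end{ex}

\begin{ex}
Let $g=1$, let $X=G/P$ have Picard number $r$, and assume that $d_j\ge\nu_j$ for all $j\notin I_P$. Every Schubert class $\CO^w$ has Euler characteristic $1$. Using \eqref{eq:stable} and forgetting $n-1$ marked points, we find that
\begin{equation*}
\langle\CO^{w_1},\dots,\CO^{w_n}\rangle_{1,d}=
\chi\bigl(\Mb_{1,1},(1-\BE^\vee)^{n+r-1}\bigr).
\end{equation*}
By Serre duality, $H^1(\Mb_{1,1},\BE^{\otimes(-k)})$ is dual to the space $\mathcal S_{k+2}$ of cusp forms of weight $k+2$ for $SL_2(\BZ)$, which is zero for odd $k$. Therefore,
\begin{equation*}
\langle\CO^{w_1},\dots,\CO^{w_n}\rangle_{1,d}=
1-\sum_{k\ge0}\binom{n+r-1}{k}\dim\mathcal S_{k+2}.
\end{equation*}
This number is $1$ for $n+r\le10$. Because of the cusp form of weight $12$, it is $0$ for $n+r=11$ and $-10$ for $n+r=12$.
\end{ex}

\end{document}
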